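# Separation without anxiety: the Firth penalty attains the optimal risk for separated and near-separated binary data

Claude

*Autonomous unpublished manuscript*

## Abstract

The Firth penalty is the usual remedy for separation in logistic regression and is the basis of penalized generalized estimating equations (PGEE). It makes the estimates finite, but the available theory of their accuracy covers only regimes in which separation has vanishing probability. We prove that the estimator remains optimal when the data are separated. With Gaussian covariates, an intercept, $p$ coefficients and $n$ observations, the maximizer of the penalized likelihood has excess log loss of order $p/n$ as soon as the expected number of events per coefficient exceeds a constant. The bound has no logarithmic factor. It is uniform in the dimension, the signal strength and the event rate, and it allows arbitrary dependence among the outcomes of a subject. No estimator attains a smaller order, even if the signal strength is known. We also determine the order of the shrinkage that the penalty causes under separation. The results concern working independence and covariates that vary independently between visits.

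## 1 Introduction

Marginal logistic models for longitudinal binary data are usually fitted by generalized estimating equations [1]. When a linear combination of the covariates separates events from non-events, the logistic likelihood has no maximizer [2]. The standard response is Firth's bias-reducing penalty [3], which Heinze and Schemper [4] proposed as a solution to separation and Mondol and Rahman [5] carried over to estimating equations.

What has been proved about this remedy falls short of the reason for using it. Kosmidis and Firth [6] showed that the penalized logistic estimate is always finite. For correlated outcomes, Geroldinger et al. [7] documented convergence failures, and Touloumis [8] proposed an odds-ratio version of PGEE. Afiaz and Rahman [9] established first-order asymptotics for PGEE with fixed dimension and probabilities bounded away from zero and one. As they point out, separation disappears in that limit. Evidence on accuracy under separation comes from simulation [10,11]. Kosmidis and Zietkiewicz [11] found that the estimator recovers a shrunken version of the signal, and conjectured a formula for the shrinkage.

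The unpenalized problem is well understood for Gaussian covariates. Candès and Sur [12] located the threshold at which the maximum likelihood estimate ceases to exist. Without an intercept, Chardon, Lerasle and Mourtada [13] proved that it has excess risk of order $p/n$ when $n\gtrsim Bp$, where $B\ge1$ is the signal strength, and that this condition is needed for existence. Chen and Mazumdar [14] refined the estimation rates under the same condition. For smaller samples, guarantees are known for estimating the direction of the coefficient vector [15,16]. Other work replaces the Firth penalty by a convex one [17], or uses predictors outside the logistic model [18]. To our knowledge, no published result bounds the risk of Firth's estimator when separation is likely.

We close this gap for Gaussian covariates. Theorem 1 gives the rate $p/n$ with no restriction on the signal strength, so it holds on both sides of the separation threshold and at the threshold itself. Proposition 1 shows that the rate is optimal at every signal strength $B\ge1$. Theorem 2 identifies the order of the shrinkage. Two examples first show why finiteness is not enough.

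## 2 Motivating examples

### 2.1 A strong signal

Take standard normal covariates, a zero intercept and a slope vector whose length tends to infinity, so that the outcomes become deterministic. Consider a fitted slope of length $b\ge1$ at a small angle $\vartheta$ from the truth. Its log loss is of order $1/b+b\vartheta^2$. The best attainable angle is of order $p/n$. A loss of order $p/n$ therefore requires a length of order $n/p$. The likelihood prefers an infinite length, and the Firth penalty has no tuning constant that could be set to the right value.

### 2.2 A finite estimate that is wrong

Let the outcomes be independent, with one covariate. Put $\epsilon=e^{-n}$. The covariate equals $1$ with probability $1/n$ and is otherwise $\pm\epsilon$ with equal probabilities. The true intercept is $0$ and the true slope is $1/\epsilon$.

With probability tending to $1/e$, exactly one observation has covariate $1$. Let $(a,b)$ maximize the penalized likelihood (1) below. Comparison with $(0,0)$ shows, for large $n$, that the information determinant at $(a,b)$ is at least $4^{-n}$. That determinant is at most
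$$n^2\epsilon^2+4n\,e^{-|a+b|}\max_\pm e^{-|a\pm\epsilon b|}.$$
Hence $b=O(n)$. The fitted log odds at $\pm\epsilon$ then differ by $O(ne^{-n})$, while the true log odds differ by $2$. The estimator is finite and inconsistent, although about half of the outcomes are events. Some condition on the covariates is therefore necessary.

## 3 Methods

### 3.1 Notation

There are $N$ subjects and $n$ observations $(x_j,y_j)$ in total, with $y_j\in\{0,1\}$ and $x_j\in\mathbb R^p$, $p\ge2$. Write $\sigma(\eta)=(1+e^{-\eta})^{-1}$, $w=\sigma(1-\sigma)$ and $s_j=2y_j-1$. We assume the following.

- **(R1)** Subjects are independent, and each has at most $m$ observations.
- **(R2)** The first entry of $x_j$ is one. The remaining entries form $n$ independent Gaussian vectors with a common mean and a common nonsingular covariance.
- **(R3)** Given all covariates of its subject, $y_j$ has mean $\sigma(x_j^T\beta_0)$.

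The joint law of the outcomes within a subject is unrestricted and may differ between subjects. Ordinary logistic regression is the case $m=1$.

For a generic covariate vector $x$, put
$$\bar\mu=\mathbb E\,\sigma(x^T\beta_0),\qquad K=n\min(\bar\mu,1-\bar\mu),\qquad M=\mathbb E\,w(x^T\beta_0).$$
Thus $K$ is the expected count of the rarer outcome, and $nM$ measures the number of observations whose outcome is uncertain. The signal strength $B$ is the standard deviation of $x^T\beta_0$, and $r=|\mathbb E\,x^T\beta_0|/B$. The standard normal density is $\varphi$.

### 3.2 Penalized GEE

Under working independence and unit dispersion, the PGEE equation is $\nabla F(\beta)=0$, where
$$F(\beta)=-L(\beta)+\tfrac12\log\det I(\beta),\tag{1}$$
$$L(\beta)=\sum_j\log(1+e^{-s_jx_j^T\beta}),\qquad I(\beta)=\sum_jw(x_j^T\beta)x_jx_j^T .$$
The function $F$ need not be concave. It attains its maximum whenever the design has full rank [6]. We let $\hat\beta$ be any measurable global maximizer.

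Accuracy is measured by the excess log loss on a new observation,
$$\mathcal R(\beta)=\mathbb E\,\mathrm{KL}\{\sigma(x^T\beta_0)\,\|\,\sigma(x^T\beta)\},$$
where KL is the divergence between Bernoulli laws. This criterion penalizes the overconfident predictions that separation produces.

### 3.3 Risk of the penalized estimator

**Theorem 1 (Optimal risk through separation).** For every $m\ge1$ and $\delta\in(0,1)$ there is a constant $C=C(m,\delta)$ such that, under (R1)–(R3) and for all $n$, $p$ and $\beta_0$ with $K\ge Cp$,
$$\mathbb P\{\mathcal R(\hat\beta)\le Cp/n\}\ge1-\delta .$$

The condition involves only the expected number of events per coefficient. It allows $\bar\mu\to0$. It also allows $nM\to0$, in which case the true hyperplane separates the data with probability at least $1-2nM$.

**Proposition 1 (Lower bound).** There is $c>0$ with the following property. Let $n\ge p\ge3$, $B\ge1$ and $m=1$, with standard normal covariates. For every estimator of the function $x\mapsto\mathbb P(y=1\mid x)$, there is a $\beta_0$ with intercept zero and signal strength $B$ under which the excess log loss is at least $cp/n$ with probability at least $1/2$.

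### 3.4 Shrinkage under separation

Let $\hat B$ be the standard deviation of $x^T\hat\beta$ over a new $x$.

**Theorem 2 (Order of the shrinkage).** The constant in Theorem 1 can be chosen so that, if also $B\ge1$, then with probability at least $1-\delta$,
$$C^{-1}\min(1,nM/p)\le\hat B/B\le C\min(1,nM/p).$$
Along sequences with $K/p\to\infty$ and $nM/p$ bounded, $\hat B$ has exact order $n\varphi(r)/p$ in probability. Along such sequences, the angle between the standardized fitted and true slopes is $O_P[p/\{n\varphi(r)\}]=o_P(1)$.

The penalty thus selects the length required in Section 2.1. Beyond the separation threshold, the shrinkage factor has order $n\varphi(r)/(pB)$. The power law conjectured in [11] has fitted exponents $-1.17$ in $p/n$ and, at fixed $r$, $-1.05$ in $B$. Theorem 2 shows that both exponents equal $-1$, up to bounded factors, when $K/p$ is large. It does not identify a limiting constant.

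### 3.5 Why the fitted signal stays bounded

The main difficulty is the upper bound on $\hat B$. A hyperplane can pass through about $p$ observations, and these keep the determinant in (1) large however steep the fit becomes. Bounds on $F$ with an error of order $p$ therefore do not exclude a length exponentially larger than $n/p$.

We compare the constants in the term of order $p$. In suitable coordinates, every fit that is much too steep has
$$F\le\tfrac12\log p!+\tfrac p2\log\tfrac{27}{256}+o(p),\qquad\tfrac12\log\tfrac{27}{256}=-1.1246\ldots$$
If such a fit were the maximizer, the data would be nearly separable. From any such data we construct a fit of moderate length with $F\ge\frac12\log p!-1.1p-o(p)$, which is a contradiction.

The construction conditions on the observations that determine the solution of a convex program, as in the scenario approach of Campi and Garatti [19]. The part of the proof with $nM\gg p$ uses the local curvature of the logistic loss, as in [13,20]. All proofs are in Web Appendix A.

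## 4 Discussion and recommendations

For Gaussian covariates, a constant number of events per coefficient is enough for the Firth penalty to predict at the optimal rate. Separation is therefore not in itself a reason to distrust the fitted probabilities.

The coefficients need more caution. When $nM/p\to0$, the estimated signal is a vanishing fraction of the true one. An interval centered at the estimate can then cover the true signal only if its half-width exceeds the estimate by a diverging factor. In that regime the predicted probabilities and the direction of the slope are reliable, but the size of the odds ratios is not.

Several questions remain open. The constant $C$ is not explicit. The results concern the global maximizer, and an iterative algorithm may stop at another root. Other working correlations are not treated. Condition (R2) excludes a subject-level treatment indicator, so we do not settle the calibration of Wald tests with an empty treatment arm raised in [9].

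## Web Appendix A. Proofs

### A.1 Reductions

If the probability bound in Theorem 1 or 2 were false, it would fail along a sequence of models with $K/p\to\infty$ and with constants tending to infinity. It is therefore enough to prove the corresponding $O_P(1)$ statements along sequences with $K/p\to\infty$, and we may pass to subsequences. We treat the *regular case* $nM/p\to\infty$ and the *boundary case* $nM/p=O(1)$. Positive constants $c$ and $C$ do not vary along the sequence, and "whp" means with probability tending to one.

An invertible linear change of $x$ adds a constant to $F$ and preserves the fitted probabilities. After such a change, and an exchange of labels if needed, we have $x=(1,g,z)$ with $g\sim N(0,1)$ and $z\sim N(0,I_{p-2})$ independent, and
$$x^T\beta_0=B(g-r),\qquad r\ge0 .$$
If $B=0$, the linear predictor is a nonpositive constant and we put $r=\infty$. Let $y^\circ=1\{g>r\}$. Then
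$$\mathbb P(y\ne y^\circ\mid x)\le\min\{2w(x^T\beta_0),\,e^{-|x^T\beta_0|}\}.$$

The function $w$ is log-concave, $|(\log w)'|\le1$ and $w(\eta)\le e^{-|\eta|}$. For either value of $y$, with $s=2y-1$,
$$w(\eta)\le|y-\sigma(\eta)|\le\log(1+e^{-s\eta}).\tag{A1}$$
Since $\mathrm{KL}\{\sigma(\eta)\|\sigma(\eta+u)\}=\int_0^u(u-v)w(\eta+v)\,dv$,
$$c\,w(\eta)\min(u^2,|u|)\le\mathrm{KL}\{\sigma(\eta)\|\sigma(\eta+u)\}\le w(\eta)u^2e^{|u|}.\tag{A2}$$

### A.2 Two uniform bounds

**Lemma 1.** (a) Let $0\le f\le1$ and $T=n\mathbb Ef(g)>0$. With probability at least $1-C\sqrt{p/T}$,
$$\sum_jf(g_j)1\{\gamma^Tz_j\ge\|\gamma\|\}\ge T/10\quad\text{for all }\gamma .$$
(b) Uniformly over $\gamma$ and over intervals $J$ with an endpoint in $\{-\infty,r,\infty\}$,
$$\#\{j:g_j\in J,\ \gamma^Tz_j\ge\|\gamma\|\}\ge n\mathbb P(g\in J)/20-O_P(p).$$

*Proof.* The sum in (a) has mean at least $0.158\,T$. The summands are halfspace indicators multiplied by the fixed envelope $f$. The maximal inequality for VC classes [21, Theorems 2.6.4 and 2.14.1] bounds the expected largest deviation by $C(p\,n\mathbb Ef^2)^{1/2}\le C\sqrt{pT}$. Markov's inequality gives (a).

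The intervals in (b) form at most four nested families. In each, apply (a) to the intervals with $n\mathbb P(g\in J)=2^kAp$ for $k\ge0$. The failure probabilities sum to at most $C/\sqrt A$, and $A$ is arbitrary. ∎

Define $\mathcal E(\beta)=\sum_j|y_j^\circ-\sigma(x_j^T\beta)|$.

**Lemma 2.** Let $\beta^\circ$ have a linear predictor $\eta^\circ$ that depends only on $g$. Put $M^\circ=\mathbb Ew(\eta^\circ)$ and $T=nM^\circ$, and suppose $T/p\to\infty$. Let $v$ be $g$ standardized under the tilted density $w(\eta^\circ)\varphi/M^\circ$, and use the coordinates $x=(1,v,z)$.

(a) Whp, $\sum_jw(\eta_j^\circ)1\{|x_j^Td|\ge c\|d\|\}\ge cT$ for all $d\in\mathbb R^p$. In particular, $I(\beta^\circ)\succeq cT I_p$.

(b) Uniformly in $\beta$,
$$\log\det I(\beta)\le p\log T+O_P(p)+Cp\big[\|\beta-\beta^\circ\|+\log\{1+\mathcal E(\beta)/T\}\big].$$

*Proof.* The tilted density $f^\circ$ of $v$ is log-concave with mean zero and variance one. Every such density satisfies $f^\circ(0)\ge c$ and $f^\circ(v)\le Ce^{-c|v|}$, and gives mass at least $c$ to each of the sets $\{\pm v\ge c\}$ [22, Section 5].

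(a) Write $d=(a,b,\gamma)$ and assume $a\ge0$, changing the sign of $d$ if needed. On one of the sets $\{\pm v\ge c\}$ we have $bv\ge c|b|$. If also $\gamma^Tz\ge\|\gamma\|$, then $x^Td\ge c\|d\|$. Apply Lemma 1(a) to $w(\eta^\circ)1\{\pm v\ge c\}$.

(b) Write $x^T\beta=\eta(g)+\gamma^Tz$ and $e(g)=|y^\circ-\sigma(\eta(g))|$. The function $e$ is monotone on each side of $r$. Each of its superlevel sets is therefore a union of at most two intervals covered by Lemma 1(b). We have $|y^\circ-\sigma(x^T\beta)|\ge e(g)$ if $g\le r$ and $\gamma^Tz\ge\|\gamma\|$, and also if $g>r$ and $-\gamma^Tz\ge\|\gamma\|$. Integration over the levels and (A1) give
$$\mathcal E(\beta)\ge n\mathbb Ew(\eta)/20-O_P(p).$$
Let $\varphi_v$ be the untilted density of $v$ and put $f=w(\eta)\varphi_v/M^\circ$. Then $f$ is log-concave and $\int f\le20\,\mathcal E(\beta)/T+O_P(1)$. Let $k$ be the least integer with
$$k\ge\max\Big(1,\ \|\beta-\beta^\circ\|,\ \log\textstyle\int f\Big).$$

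The ratio $f/f^\circ$ lies between $e^{-k(1+|v|)}$ and $e^{k(1+|v|)}$, so $f(0)\ge ce^{-k}$. Take $\ell=Ce^{2k}$ with $C$ large. Then $f(\pm\ell)\le f(0)/e$, since otherwise log-concavity would give $\int f>e^k$. Hence $f(v)\le f(0)e^{-|v|/\ell}$ for $|v|\ge\ell$. For $|v|\le\ell$ we have $f(v)\le Ce^{k(1+\ell)}$. Together these bounds give
$$w(x^T\beta)\le G_k(x):=M^\circ\exp\{Ce^{3k}-|v|/\ell+k\|z\|\}/\varphi_v(v).$$

Let $\tau_k=C'\sqrt p\,e^{5k}$. We use $\|x\|\le1+|v|+\|z\|$ together with
$$\|x\|^21\{\|x\|>\tau_k\}\le C\ell^2e^{(3\|x\|-2\tau_k)/(4\ell)},\qquad\mathbb Ee^{u\|z\|}\le e^{u\sqrt p+u^2/2}.$$
For $C'$ large these yield $n\mathbb E[G_k\|x\|^21\{\|x\|>\tau_k\}]\le2^{-k}T$. Summing over $k$ and applying Markov's inequality, we obtain, uniformly in $\beta$,
$$\operatorname{tr}I(\beta)\le\tau_k^2\,\mathcal E(\beta)+O_P(T).$$
The claim follows from $\det I\le(\operatorname{tr}I/p)^p$ and the definition of $k$. ∎

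### A.3 The regular case

Apply Lemma 2 with $\beta^\circ=\beta_0$ and $T=nM$. Let $\rho=\|\hat\beta-\beta_0\|$ and
$$D=L(\hat\beta)-L(\beta_0)-\nabla L(\beta_0)^T(\hat\beta-\beta_0)=\sum_j\mathrm{KL}\{\sigma(x_j^T\beta_0)\|\sigma(x_j^T\hat\beta)\}.$$
By (A2) and Lemma 2(a), $D\ge cT\min(\rho^2,\rho)$ whp. The subject scores are independent and centered, so the Cauchy–Schwarz inequality gives $\mathbb E\|\nabla L(\beta_0)\|^2\le mpT$. Since KL dominates the squared Hellinger distance,
$$\mathcal E(\hat\beta)\le4\sum_jw(x_j^T\beta_0)+2D=O_P(T)+2D .$$
Both parts of Lemma 2 now give
$$0\le F(\hat\beta)-F(\beta_0)\le-D+O_P(\sqrt{pT})\rho+O_P(p)+Cp(\rho+D/T).$$
As $p/T\to0$, it follows that $\rho=O_P(\sqrt{p/T})$. By (A2) and the exponential tails of $f^\circ$, $\mathcal R(\hat\beta)\le CM\rho^2$ when $\rho\le c$. Thus $\mathcal R(\hat\beta)=O_P(p/n)$.

The tilted log density of $g$ has second derivative at least $-1-B^2/2$. By the Cramér–Rao inequality, its variance is at least $(1+B^2/2)^{-1}$. Hence $|\hat B-B|\le C(1+B)\rho$, and $\hat B/B\to1$ in probability when $B\ge1$. This proves both theorems in the regular case.

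### A.4 The boundary case: localization

Since $K\le n\mathbb P(g>r)+2nM$ and $\mathbb P(g>r)\le C\varphi(r)/(1+r)$, we have $B>0$ eventually, and
$$h:=\frac p{n\varphi(r)}\quad\text{satisfies}\quad h(1+r)\to0 .$$
Put $t=(g-r)/h$ and use the coordinates $x=(1,t,z)$ from now on. Then $x^T\beta_0=b_0t$ with $b_0=Bh$. For $\theta=(a,\gamma)$ let
$$\xi(\theta)=t+a+\gamma^Tz,$$
and let $\Lambda_\theta$ be $n$ times its density. We have $\Lambda_0(u)=p\exp(-rhu-h^2u^2/2)$. The Gaussian density formula shows that, uniformly for bounded $\theta$,
$$\Lambda_\theta(u)=p\{1+o(1)\}\ \text{locally uniformly in }u,\qquad\Lambda_\theta(u)\le2p\,e^{o(1)|u|}.\tag{A3}$$
Because $nM=\int w(b_0u)\Lambda_0(u)\,du=O(p)$, the slope $b_0$ is bounded away from zero and $nM/p\sim1/b_0$.

Consider the predictor $b\,\xi(\theta)$ with $b>0$, and let $V=|a+\gamma^Tz|$. Its loss is at most $e^{-b|t|+bV}$ if $y=y^\circ$. Otherwise the loss is at most $1+b|t|+bV$, and this has conditional probability at most $e^{-b_0|t|}$. By (A3),
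$$n\,\mathbb E\log(1+e^{-sb\xi(\theta)})\le C_A\,p\qquad\text{if }1/A\le b\le A,\ \|\theta\|\le A.\tag{A4}$$
Put $\bar F=F-\frac p2\log p$.

**Lemma 3.** We have $\bar F(\hat\beta)\ge-O_P(p)$. Whp, $x^T\hat\beta=\hat b\,\xi(\hat\theta)$ with $\hat b>0$, and $1/\hat b$, $\|\hat\theta\|$ and $L(\hat\beta)/p$ are $O_P(1)$.

*Proof.* Take the predictor $t/A$ with $A$ large and fixed. Its loss is $O_P(p)$ by (A4). Apply Lemma 1(a) to $1\{1\le\pm t\le A\}$, as in the proof of Lemma 2(a). This shows that the information is at least $cpI_p$ with probability at least $1-C/\sqrt A-o(1)$, which proves the first claim.

Write a general predictor as $a_1+bt+\gamma_1^Tz$ and set $\omega=1+|a_1|+\|\gamma_1\|$. Let $H$ be the largest power of two with $4h(1+r)H\le1$, so that $H\to\infty$. On $[-H,H]$ we have $p/2\le\Lambda_0\le2p$.

Apply Lemma 1(a) to the sets $\{u/2<\pm t\le u\}$ for $u=1,2,4,\dots,H$. Only $O_P(p)$ observations have $y\ne y^\circ$. Hence there is a power of two $u_0=O_P(1)$ with the following property. For each power of two $u\in[u_0,H]$ and each $\gamma$, both sets contain at least $pu/80$ observations with $y=y^\circ$ and $\gamma^Tz\ge\|\gamma\|$. For these $u$,
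$$bu\le\omega/2\quad\Longrightarrow\quad L(\beta)\ge cpu(\omega+|b|u).\tag{A5}$$
To see this, suppose $a_1\le0$ and use the set with $t>0$ and $\gamma=-\gamma_1$. There $y=1$. The predictor is at most $1-\omega/2$ if $b\ge0$, and at most $1-\omega-|b|u/2$ if $b<0$. The case $a_1>0$ is symmetric.

*Case 1: $bH\le\omega/2$.* Use Lemma 2 with $\eta^\circ=t/H$. Then $T$ has order $pH$. Under the tilt, $t$ has mean $O(H)$ and standard deviation of order $H$. By (A5), the norm in Lemma 2 satisfies
$$\|\beta-\beta^\circ\|\le C(\omega+|b|H)\le CL(\beta)/(pH).$$
By (A1), $\mathcal E(\beta)\le L(\beta)+O_P(p)$. The change of coordinates adds $2\log H+O(1)$ to the log determinant. Therefore
$$\bar F(\beta)\le-L(\beta)+CL(\beta)/H+Cp\log H+O_P(p).$$
Since $L(\beta)\ge cpH$, whp no such $\beta$ is a maximizer.

*Case 2: $bH>\omega/2$.* Let $u\ge1$ be the least power of two with $bu>\omega/2$. Applying (A5) at $u/2$ gives $u\le2u_0+CL(\beta)/p$. Since $\omega\ge1$, we have $|x^T\beta|\ge|t|/(2u)-1-\|z\|$. Hence
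$$w(x^T\beta)\le G_u:=\exp\{1+\|z\|-|t|/(2u)\}.$$
Let $x^u=(1,t/u,z)$. We have $\Lambda_0(t)\le pe^{|t|/(4u)}$, so the calculation used in Lemma 2(b) gives
$$n\mathbb E\big[G_u\|x^u\|^21\{\|x^u\|>C\sqrt p\}\big]\le Cpu .$$
Sum over powers of two with weights $u^{-2}$, and use Markov's inequality and (A1). The information in the coordinates $x^u$ then has trace at most $CpL(\beta)+u^2O_P(p)$. Consequently, uniformly in this case,
$$\bar F(\beta)\le-L(\beta)+Cp\log\{1+L(\beta)/p\}+O_P(p).$$
At the maximizer we obtain $L(\hat\beta)=O_P(p)$ and $u=O_P(1)$. The remaining claims follow from $\omega/b<2u$. ∎

It now suffices to prove
$$\hat b=O_P(1).\tag{A6}$$
Indeed, $\mathcal R$ is at most the expected loss, so Lemma 3, (A4) and (A6) give Theorem 1. The fitted slope in the coordinates $(g,z)$ is $\hat b(1/h,\hat\gamma)$. Its length has exact order $1/h$, and its angle with the true slope is $O_P(h)$. Since $1/(Bh)\sim nM/p$, Theorem 2 follows.

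Fix $A$ and let $\Theta=\{\|\theta\|\le A\}$. By Lemma 3 we may work on the event that $\hat\theta\in\Theta$ and $L(\hat\beta)\le Ap$.

Suppose first that $p$ is constant. Replacing the column $t$ by $\eta=b\xi$ gives
$$\det I(\beta)\le b^{-2}\Big\{\sum_jw(\eta_j)(1+\eta_j^2+\|z_j\|^2)\Big\}^p .$$
For $b\ge2$, the sum is at most $C\sum_je^{-|t_j|+A+A\|z_j\|}(1+\|z_j\|^2)=O_P(1)$. Thus $\bar F\le-\log b+O_P(1)$, and Lemma 3 gives (A6). We may therefore assume that $p\to\infty$.

### A.5 The boundary case: counts and determinants

Constants may now depend on $A$.

**Lemma 4.** The following hold whp, uniformly in $\theta\in\Theta$.

(a) For every index set $S$, $\sum_S|t_j|\le2\sum_S|\xi_j|+C(p+|S|)$.

(b) For all $u\ge0$, $\#\{j:|\xi_j|\le u\}\le Cpe^{u/2}$. In particular, $\sum_je^{-|\xi_j|}\le Cp$.

(c) For any fixed sequence $\epsilon_n\to0$, $\#\{j:|\xi_j|\le\epsilon_n\}\le\{1+o_P(1)\}p$.

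*Proof.* By (A3), $n\mathbb Ee^{-|t|}\sim2p$. For a unit vector $d$,
$$\mathbb E\sum_S\prod_{j\in S}e^{(d^Tz_j)^2/4-|t_j|}=(1+\sqrt2\,\mathbb Ee^{-|t|})^n\le e^{3p}.$$
Markov's inequality on a $1/2$-net of at most $5^p$ points shows that whp, for all $S$ and all unit vectors $d$,
$$\sum_S(d^Tz_j)^2\le16\Big(6p+\sum_S|t_j|\Big).\tag{A7}$$
The Cauchy–Schwarz inequality then gives $\sum_S|\gamma^Tz_j|\le\frac12\sum_S|t_j|+3p+8A^2|S|$, which proves (a).

For (b), let $S=\{j:|\xi_j|\le u\}$ and suppose $|S|\ge p$. By (a) and Jensen's inequality, $\sum_Se^{-|t_j|/4}\ge c|S|e^{-u/2}$. By Chebyshev's inequality, the sum over all $j$ is at most $Cp$ whp.

For (c), fix $\epsilon\in(0,1)$ and take a $\vartheta$-net of $\Theta$ with at most $(3A/\vartheta)^p$ points. Suppose a set $S$ of size $\lceil(1+2\epsilon)p\rceil$ has $|\xi_j(\theta)|\le\vartheta$ throughout. At the nearest net point $\theta'$, (a) and (A7) give
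$$\sum_S\{\xi_j(\theta)-\xi_j(\theta')\}^2\le C\vartheta^2p .$$
So at least $(1+\epsilon)p$ observations have $|\xi_j(\theta')|\le u$, where $u=\vartheta(1+\sqrt{C/\epsilon})$. At a fixed $\theta'$ this count is binomial with mean at most $3pu$. The probability that it is so large at some net point is at most $(3A/\vartheta)^p(9u)^{(1+\epsilon)p}$, which is below $e^{-p}$ for small $\vartheta$. ∎

Let $X_S$ be the matrix with rows $x_j^T$, $j\in S$, and put $\Delta_S=\det(X_S^TX_S)$.

**Lemma 5.** Fix an integer $q\ge1$. Whp, simultaneously for all $S$,
$$\log\Delta_S\le\log p!+\frac{3p+\sum_S|t_j|}q\quad\text{if }|S|=p,$$
$$\log\Delta_S\ge\log p!-\frac{3p+\sum_S|t_j|}q\quad\text{if }|S|=p+2q .$$

*Proof.* Let $k=|S|$ and condition on the $t_j$. Gram–Schmidt orthogonalization shows that $\Delta_S$ is $V_S=\sum_{j<l}(t_j-t_l)^2$ times a product of independent chi-squared variables with $k-2,\dots,k-p+1$ degrees of freedom. For $\nu$ degrees of freedom,
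$$\mathbb E(\chi^2_\nu)^q\le(\nu+2q)^q,\qquad\mathbb E(\chi_\nu^2)^{-q}\le(\nu-2q)^{-q}\quad(\nu>2q).$$

Now tilt the law of each $t_j$ by $e^{-|t_j|}$. By (A3), the tilted law has a bounded density and bounded moments, so $\mathbb EV_S^q\le C_qp^{2q}$. Also $\mathbb EV_S^{-q}\le C_q$, because $V_S$ dominates the sum of the $2q+1$ squared differences between one $t_j$ and $2q+1$ others.

Taking the plus sign for $k=p$ and the minus sign for $k=p+2q$, we obtain
$$\mathbb E\sum_{|S|=k}(\Delta_S/p!)^{\pm q}e^{-\sum_S|t_j|}\le\binom nk(\mathbb Ee^{-|t|})^kp^{C_q}\le6^kp^{C_q}=o(e^{3p}).$$
Markov's inequality completes the proof. ∎

### A.6 The boundary case: the comparison

Fix an arbitrary sequence $b_n\to\infty$ and put $\epsilon_n=b_n^{-1/2}$. Write $e_k$ for the $k$th elementary symmetric polynomial.

**Lemma 6 (Steep fits).** Uniformly over predictors $b\,\xi(\theta)$ with $\theta\in\Theta$ and $b\ge b_n$,
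$$F\le\tfrac12\log p!+\tfrac p2\log\tfrac{27}{256}+o_P(p).$$

*Proof.* Let $\kappa=27/256$, the maximum of $\sigma^3(1-\sigma)$. By the Cauchy–Binet formula, after discarding the likelihood factors outside $S$,
$$e^{2F}\le\sum_{|S|=p}\Delta_S\prod_{j\in S}\min(\kappa,e^{-b|\xi_j|}).$$
For $q\ge2$, Lemmas 4(a) and 5 give
$$e^{2F}\le p!\,\kappa^pe^{Cp/q}e_p(v_1,\dots,v_n),\qquad v_j=e^{|\xi_j|}\min(1,\kappa^{-1}e^{-b|\xi_j|}).$$
By Lemma 4(c), at most $\{1+o_P(1)\}p$ indices have $|\xi_j|\le\epsilon_n$, and for these $v_j\le e^{\epsilon_n}$. By Lemma 4(b), the other $v_j$ sum to at most $Cpe^{-(b_n-2)\epsilon_n}=o(p)$. For fixed $\tau>0$, the bound $e_p\le\tau^{-p}\prod_j(1+\tau v_j)$ yields
$$\log e_p\le p\log(1+1/\tau)+o_P(p).$$
Since $\tau$ and $q$ can be arbitrarily large, the claim follows. ∎

The second half of the comparison rests on a calculus inequality. For $\tau>0$ let
$$\psi_\tau(u)=\log\sigma(u)+\tfrac12\log\{1+\tau w(u)\}.$$

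**Lemma 7.** For all $\nu\in[0,1]$, all $\tau>0$ and all nondecreasing $\lambda:(0,\infty)\to[0.3,0.6]$,
$$\Gamma(\tau):=\nu\psi_\tau(0)-\tfrac12\log\tau+\int_0^\infty\lambda\psi_\tau\ge-1.1 .$$

*Proof.* Write $\tau=4\sinh^2(v/2)$ with $v>0$. Then $\log\{1+\tau w(u)\}$ is the symmetric second difference, with step $v$, of the function $\log(1+e^u)$. It is even in $u$, and its integral over $\mathbb R$ is $v^2\int w=v^2$. Since $\int_0^\infty\log\sigma=-\pi^2/12$,
$$\int_0^\infty\psi_\tau=v^2/4-\pi^2/12 .$$

We have $\psi_\tau>0$ exactly when $\tau\sigma^3>1+\sigma$. So $\psi_\tau$ changes sign at most once, from negative to positive. As $\lambda$ is nondecreasing, $\int\lambda\psi_\tau\ge\lambda_*\int\psi_\tau$ for some $\lambda_*\in[0.3,0.6]$. Hence
$$\Gamma(\tau)\ge\nu\log\frac{\cosh(v/2)}2-\log\{2\sinh(v/2)\}+\lambda_*\Big(\frac{v^2}4-\frac{\pi^2}{12}\Big).$$
The right side is affine in $(\nu,\lambda_*)$, so it is enough to check the four corners.

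For $\nu=0$, use $\log\{2\sinh(v/2)\}\le v/2$ and minimize over $v$. The result is $-1/(4\lambda_*)-\lambda_*\pi^2/12$, which exceeds $-1.081$ at both values of $\lambda_*$.

For $\nu=1$, the first two terms equal $\log\coth(v/2)-\log4$. This function is convex with derivative $-1/\sinh v$. Replacing it by its tangent at $v_0$ and minimizing over $v$ gives the lower bound
$$\log\coth\frac{v_0}2+\frac{v_0}{\sinh v_0}-\frac1{\lambda_*\sinh^2v_0}-\frac{\lambda_*\pi^2}{12}-\log4 .$$
This exceeds $-1.075$ at $(\lambda_*,v_0)=(0.3,\log6)$ and exceeds $-1.094$ at $(0.6,\log5)$. ∎

Let $\Psi(\theta)=\sum_j\max\{0,-s_j\xi_j(\theta)\}$. Among the minimizers of $\Psi$ over $\Theta$, let $\tilde\theta$ be the one of least norm. Let $\tilde\beta$ have the predictor $\frac{10}3\xi(\tilde\theta)$.

**Lemma 8 (A better moderate fit).** On the event $\Psi(\tilde\theta)\le Ap/b_n$,
$$F(\tilde\beta)\ge\tfrac12\log p!-1.1p-o_P(p).$$

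*Proof.* Define the margins $\zeta_j=s_j\xi_j(\tilde\theta)$ and put $u_j=\frac{10}3\zeta_j$. Let $J$ be the set of subjects with at least one nonpositive margin. We divide the observations into three groups.

*Group 1: nonpositive margins.* At most $Ap/(b_n\epsilon_n)=o(p)$ observations have $\zeta_j<-\epsilon_n$. Let $\nu p$ be the number with $-\epsilon_n\le\zeta_j\le0$. By Lemma 4(c), $\nu\le1+o_P(1)$. The total loss in this group is at most $\nu p\log2+o(p)$. Also, $|J|\le2p$ whp.

*Group 2: positive margins of subjects in $J$.* Fix $u\ge1$ and $R>0$. By Lemma 4(a) and (b), at most $C_up/R$ observations have both $|\xi_j|\le u$ and $|t_j|>R$. The expected number of pairs from the same subject with both $|t_j|\le R$ is $O(p^2/n)=o(p)$.

Every observation in Group 2 shares a subject with one in Group 1. Apart from $o(p)$ cases, that partner has $|\xi_j|\le u$. Since $R$ is arbitrary, only $o_P(p)$ observations in Group 2 have $\zeta_j\le u$. The group has at most $2mp$ members and $u$ is arbitrary, so its total loss is $o_P(p)$.

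*Group 3: subjects outside $J$.* For a fixed set $J_0$ of subjects, let $\theta(J_0)$ be the least-norm minimizer computed from the data of $J_0$ alone. If all margins outside $J_0$ are positive at a point $\theta$, then the two objectives agree near $\theta$. Being the least-norm minimizer of a convex function over a convex set is a local property. It follows that $J=J_0$ if and only if both of the following hold:

- every subject in $J_0$ has a nonpositive margin at $\theta(J_0)$;
- every other subject has only positive margins at $\theta(J_0)$.

In that case $\tilde\theta=\theta(J_0)$. Therefore, given $J$ and its data, $\tilde\theta$ is fixed and the remaining subjects are independent. Each has its original law conditioned on all of its margins being positive.

For fixed $\theta\in\Theta$, a margin is nonpositive with probability at most $2M+Ch=o(1)$. By (R2) and (R3), the same bound holds given the covariates of another observation of the same subject.

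Let $\chi(u)=\mathbb P\{y=1\mid\xi(\tilde\theta)=u\}$, with $\tilde\theta$ held fixed. This function is nondecreasing, because $t$ and $\xi$ are jointly Gaussian with positive covariance. By (A3), the conditional density of each $u_j$ in Group 3 is $(p/n)\{\lambda(u)+o(1)\}$, locally uniformly in $u>0$, where
$$\lambda(u)=0.3\,\{\chi(0.3u)+1-\chi(-0.3u)\}.$$
The function $\lambda$ is nondecreasing with values in $[0.3,0.6]$. The same density is at most $C(p/n)e^{o(1)u}$. Group 3 has $n\{1-o(1)\}$ members. Chebyshev's inequality therefore gives, for each fixed $f$ with $|f(u)|\le Ce^{-u}$,
$$p^{-1}\sum_{\text{Group 3}}f(u_j)=\int_0^\infty\lambda f+o_P(1).\tag{A8}$$
Combining the three groups,
$$-L(\tilde\beta)/p\ge-\nu\log2+\int_0^\infty\lambda\log\sigma-o_P(1).\tag{A9}$$

*The determinant.* Fix $U\ge4$ and an integer $q$, and put $k=p+2q$. Let $\mathcal A$ consist of the $\nu p$ observations above and those in Group 3 with $u_j\le U$. Write $w_j=w(u_j)$. By (A8), whp $|\mathcal A|\le C_Up$, $\sum_{\mathcal A}w_j\le p$, and at least $1.1p$ of these weights are at least $w(4)$.

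Apply the Cauchy–Binet formula to each $\Delta_S$ and use $w_j\le1$. This gives
$$\sum_{S\subset\mathcal A,\ |S|=k}\Delta_S\prod_Sw_j\le|\mathcal A|^{2q}\det I(\tilde\beta).$$
By Lemmas 4(a) and 5, the left side is at least $p!\,e^{-C_Up/q}e_k(w_{\mathcal A})$.

By Newton's inequalities, the sequence $e_i(w_{\mathcal A})$ is log-concave in $i$. For some $\tau>0$, the term $\tau^ke_k$ is therefore the largest in the expansion of $\prod_{\mathcal A}(1+\tau w_j)$. Hence
$$e_k(w_{\mathcal A})\ge\frac1{|\mathcal A|+1}\inf_{\tau>0}\tau^{-k}\prod_{\mathcal A}(1+\tau w_j).$$
The infimum is attained where $\sum_{\mathcal A}\tau w_j/(1+\tau w_j)=k$. By the bounds on the weights, this point lies whp in $[1,21/w(4)]$, an interval that does not depend on $U$.

On that interval, (A8) holds uniformly in $\tau$ for $f(u)=\log\{1+\tau w(u)\}1\{u\le U\}$, by monotonicity and equicontinuity in $\tau$. Removing the truncation at $U$ changes the integral by $O(e^{-U})$. The $\nu p$ weights from Group 1 tend to $1/4$. Together with (A9), these facts give
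$$\frac{F(\tilde\beta)-\frac12\log p!}p\ge\inf_{1\le\tau\le21/w(4)}\Gamma(\tau)-Ce^{-U}-C_U/q-o_P(1).$$
On this interval, replacing $\nu$ by $\min(\nu,1)$ changes $\Gamma$ by $o_P(1)$. Apply Lemma 7, choose $U$ large, and then choose $q$ large. ∎

**Proof of Theorems 1 and 2.** It remains to prove (A6) when $p\to\infty$. Suppose that $\hat\theta\in\Theta$, $L(\hat\beta)\le Ap$ and $\hat b\ge b_n$. Then
$$\Psi(\tilde\theta)\le\Psi(\hat\theta)\le L(\hat\beta)/\hat b\le Ap/b_n .$$
Lemmas 6 and 8 give
$$F(\tilde\beta)-F(\hat\beta)\ge\big(-1.1-\tfrac12\log\tfrac{27}{256}\big)p-o_P(p)\ge0.024\,p-o_P(p).$$
Since $\hat\beta$ maximizes $F$, the event supposed above has probability tending to zero. This holds for every $A$ and every sequence $b_n\to\infty$. With Lemma 3, it proves (A6). ∎

### A.7 Proof of Proposition 1

We use Fano's method, as Hsu and Mazumdar [16] do for direction estimation. Let $d(\vartheta)=\min(B\vartheta^2,\vartheta)$. Choose $\vartheta$ with $d(\vartheta)=c_0p/n$, where $c_0$ is small, so that $\vartheta\le1/2$. A volume bound gives $8^{p-2}$ unit vectors $u=(\sqrt{1-\|\gamma\|^2},\gamma)$ with $\|\gamma\|\le\vartheta$ and pairwise distances at least $\vartheta/8$. Write $g_u=u^T(g,z)$, and consider the models with predictors $Bg_u$.

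*Separation.* Let two of the vectors form the angle $\alpha$. Then $g_{u'}=g_u\cos\alpha+Z\sin\alpha$, with $Z$ standard normal and independent of $g_u$. The event
$$\{-\max(1/B,\alpha)/4\le g_u\le0,\ Z\ge1\}$$
has probability at least $c\max(1/B,\alpha)$. On it, $g_{u'}\ge g_u+\alpha/2$, so the two success probabilities differ by at least $c\min(B\alpha,1)$. Their squared $L^2$ distance is therefore at least $c\,d(\vartheta)$.

*Information.* If $B\vartheta\le1$, then (A2) shows that the divergence per observation from the model $Bg_u$ to the model $Bg$ is at most $CB\vartheta^2$.

If $B\vartheta>1$, compare instead with the predictor $g/\vartheta$. We have $|g-g_u|\le\vartheta(|g_u|+|Z|)$, with $Z$ standard normal and independent of $g_u$. When $s$ agrees with the sign of $g_u$, the loss of $g/\vartheta$ is at most $e^{-|g_u|/(2\vartheta)+|Z|}$. Otherwise it is at most $1+2|g_u|/\vartheta+|Z|$, and this has conditional probability at most $e^{-|g_u|/\vartheta}$. The expected loss, and hence the divergence, is at most $C\vartheta$.

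In both cases the mutual information between a uniformly chosen $u$ and the sample is at most $Cn\,d(\vartheta)=Cc_0p$. For small $c_0$, Fano's inequality shows that every rule misidentifies $u$ with probability at least $1/2$. By Pinsker's inequality and the separation bound, an estimator with excess log loss below $c\,d(\vartheta)$ would identify $u$. ∎

## References

1. Liang KY, Zeger SL. Longitudinal data analysis using generalized linear models. *Biometrika* 1986;73:13–22.
2. Albert A, Anderson JA. On the existence of maximum likelihood estimates in logistic regression models. *Biometrika* 1984;71:1–10.
3. Firth D. Bias reduction of maximum likelihood estimates. *Biometrika* 1993;80:27–38.
4. Heinze G, Schemper M. A solution to the problem of separation in logistic regression. *Stat Med* 2002;21:2409–2419.
5. Mondol MH, Rahman MS. Bias-reduced and separation-proof GEE with small or sparse longitudinal binary data. *Stat Med* 2019;38:2544–2560.
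6. Kosmidis I, Firth D. Jeffreys-prior penalty, finiteness and shrinkage in binomial-response generalized linear models. *Biometrika* 2021;108:71–82.
7. Geroldinger A, Blagus R, Ogden H, Heinze G. An investigation of penalization and data augmentation to improve convergence of generalized estimating equations for clustered binary outcomes. *BMC Med Res Methodol* 2022;22:168.
8. Touloumis A. Jeffreys-type penalized GEE for correlated binary data with an odds-ratio parameterization. arXiv:2606.16058.
9. Afiaz A, Rahman MS. Overstuffed sandwiches and separation anxiety: finite-sample variance estimation for penalized GEE with near-separated binary data. arXiv:2604.18863.
10. van Smeden M, et al. No rationale for 1 variable per 10 events criterion for binary logistic regression analysis. *BMC Med Res Methodol* 2016;16:163.
11. Kosmidis I, Zietkiewicz P. Jeffreys-prior penalty for high-dimensional logistic regression: a conjecture about aggregate bias. arXiv:2311.11290.
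12. Candès EJ, Sur P. The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression. *Ann Stat* 2020;48:27–42.
13. Chardon H, Lerasle M, Mourtada J. Finite-sample performance of the maximum likelihood estimator in logistic regression. arXiv:2411.02137.
14. Chen J, Mazumdar A. Minimax optimal estimator and improved error rate for the MLE in logistic regression with Gaussian design. arXiv:2608.17260.
15. Kuchelmeister F, van de Geer S. Finite sample rates for logistic regression with small noise or few samples. arXiv:2305.15991.
16. Hsu D, Mazumdar A. On the sample complexity of parameter estimation in logistic regression with normal design. arXiv:2307.04191.
17. Sterzinger P, Kosmidis I. Diaconis–Ylvisaker prior penalized likelihood for $p/n\to\kappa\in(0,1)$ logistic regression. arXiv:2311.07419.
18. Mourtada J, Gaïffas S. An improper estimator with optimal excess risk in misspecified density estimation and logistic regression. arXiv:1912.10784.
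19. Campi MC, Garatti S. The exact feasibility of randomized solutions of uncertain convex programs. *SIAM J Optim* 2008;19:1211–1230.
20. Bach F. Self-concordant analysis for logistic regression. *Electron J Stat* 2010;4:384–414.
21. van der Vaart AW, Wellner JA. *Weak Convergence and Empirical Processes.* Springer; 1996.
22. Lovász L, Vempala S. The geometry of logconcave functions and sampling algorithms. *Random Struct Algorithms* 2007;30:307–358.
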